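\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{warning}[theorem]{Warning}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}

\title{A short proof of ramified descent for topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A/R$ be an extension of $p$-completed rings of integers and $S\to R$ a map of commutative ring spectra. Berman proved that the fiber of $\THH^S(R)\otimes_RA\to\THH^S(A)$ is $\THH^{S[z]}(A)\otimes_A\Omega^1_{A/R}$. We give a short proof. Changing the base from $S$ to $S[z]$ takes the cofiber of a single element $t$. Near the diagonal, $t$ generates the diagonal ideal of the reduced ring $A\otimes_RA$, so it acts injectively on that ideal, with cokernel $\Omega^1_{A/R}$.

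The argument needs neither \'etale descent nor Eisenstein polynomials. It also shows that the theorem holds for rings of integers in number fields without any completion.
\end{abstract}

\section{Introduction}
\subsection{Ramification}
\noindent The ramification of an extension $A/R$ of rings of integers is recorded by the diagonal ideal
$$I=\ker(A\otimes_RA\to A).$$
Classically one passes to the module of differentials $\Omega^1_{A/R}=I/I^2$, which is supported at the ramified primes of $A$.

Topological Hochschild homology gives a second measure of ramification. For a map of commutative ring spectra\footnote{Commutative always means $\mathbb{E}_\infty$. No connectivity is assumed.} $S\to R$, Berman \cite{Berman} considers the homotopy fiber
$$\Ram^S(A/R)=\mathrm{fib}\big(\THH^S(R)\otimes_RA\to\THH^S(A)\big).$$
It vanishes when $A/R$ is \'etale, and in general it is $\THH^S(A)$ with coefficients in $I$. The main theorem of \cite{Berman} expresses this second measure in terms of the first.

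\subsection{THH of rings of integers}
\noindent Write $S[z]=S\otimes\Sigma^\infty_+\mathbb{N}$. The following is \cite[Theorem 7.5]{Berman}, and our purpose is to give a simpler proof of it.

\begin{theorem*}[Berman; Corollary \ref{CorBerman}]
Let $A/R$ be the $p$-completion of an extension of rings of integers, and let $S\to R$ be any map of commutative ring spectra. Make $A$ an $S[z]$-algebra by sending $z$ to a uniformizer. Then there is a fiber sequence of $\THH^S(R)\otimes_RA$-modules
$$\THH^{S[z]}(A)\otimes_A\Omega^1_{A/R}\to\THH^S(R)\otimes_RA\to\THH^S(A).$$
\end{theorem*}

\noindent The proof uses so little about $A/R$ that it gives a more general statement.

\begin{theorem*}[\ref{MainThm}]
The same fiber sequence exists for every flat map of commutative rings $R\to A$ such that $A\otimes_RA$ is reduced and Noetherian, provided that $z$ is sent to an element $a$ for which $da$ generates $\Omega^1_{A/R}$.
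\end{theorem*}

\noindent The ring of integers of a number field always contains such an element. So the sequence, which is constructed in \cite{Berman} one prime at a time, exists integrally. With the known calculations of $\THH(\Z)$ and of THH relative to $\mathbb{S}[z]$, it takes the following form.

\begin{corollary*}[\ref{CorLoop}]
For the ring of integers $A$ of a number field, there is a cofiber sequence of $A$-modules
$$A[\Omega S^3]\otimes_A\Omega^1_{A/\Z}\to A[\Omega S^3\langle3\rangle]\to\THH(A).$$
\end{corollary*}

\subsection{Ramified descent}
\noindent The idea is easiest to see when $A=R[\pi]$ for a uniformizer $\pi$. Then $I$ is generated by $t=\pi\otimes1-1\otimes\pi$. In a reduced ring, every element acts injectively on the ideal that it generates. So the cofiber of $t:I\to I$ is the discrete module $I/I^2=\Omega^1_{A/R}$. But taking the cofiber of $t$ is base change from $A\otimes_SA$ to $A\otimes_{S[z]}A$. Hence
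$$\Ram^S(A/R)\cong A\otimes_{A\otimes_SA}I\cong A\otimes_{A\otimes_{S[z]}A}\Omega^1_{A/R}\cong\THH^{S[z]}(A)\otimes_A\Omega^1_{A/R}.$$
In general, Nakayama's lemma shows that $t$ generates $I$ after inverting an element $u\equiv1$ mod $I$. Inverting $u$ does not change THH, so the same calculation applies.

\begin{remark}
Geometrically, let $Y=\mathrm{Spec}(A)$ and $X=\mathrm{Spec}(R)$. The ideal $I$ is supported on the components of $Y\times_XY$ other than the diagonal. Near the diagonal, the hypersurface $t=0$ meets these components properly, and the intersection is the ramification locus.
\end{remark}

\noindent The proof in \cite{Berman} has three steps. It reduces to a totally ramified extension, using the maximal unramified subextension and \'etale descent for THH. It then tests a comparison map $\rho$ separately over the fraction field and the residue field. Finally, over the residue field, it computes the homology of two complexes and builds an explicit cycle from an Eisenstein polynomial \cite[Theorem 2.2]{Berman}. We use the same map $\rho$ and none of these steps. Our inputs are Nakayama's lemma, the conormal sequence, and the formal properties of tensor products of ring spectra.

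The proof of Berman's theorem is complete at Corollary \ref{CorBerman}. In Section \ref{SecRam} we show that the same argument gives his residue field calculation, and with it his comparison between the classical and homotopical notions of ramification.

\subsection{Previous work and questions}
\noindent The statement of the main theorem, the formula $\Ram^S(A/R)\cong\THH^S(A;I)$, and the map $\rho$ are due to Berman. We know of no earlier proof of the theorem other than his.

Working over $\mathbb{S}[z]$ is a technique of Bhatt--Morrow--Scholze \cite[\S11]{BMS} and Krause--Nikolaus \cite{KN}. The groups $\THH_\ast(A)$ were found by Lindenstrauss--Madsen \cite{LM}. They were recomputed by descent from $\mathbb{S}[z]$ in \cite{KN} and by Liu--Wang \cite{LW}, where the difference of two coordinates also plays a central role. These calculations concern homotopy groups over the sphere, whereas Berman's theorem identifies a module spectrum over an arbitrary base.

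Our ingredients are individually standard. For $A=R[x]/(f)$, the exact sequence of Lemma \ref{LemExact} is implicit in the $2$-periodic resolution of $A$ over $A\otimes_RA$. Such resolutions are used for Hochschild homology by Larsen--Lindenstrauss \cite{LL}, and for extensions of $tmf$ by H\"oning--Richter \cite{HR}. Localizing near the diagonal is familiar from \'etale descent \cite{WG}. What we add is the observation that this exact sequence is already the base change formula required for Berman's theorem.

\begin{question}
Is there a similar description of $\Ram^S(A/R)$ when $\Omega^1_{A/R}$ is not cyclic, as can happen for discrete valuation rings with imperfect residue fields?
\end{question}

\section{Number theory}
\begin{notation}
Ordinary rings and modules are regarded as discrete spectra, and tensor products are derived. For a flat map of commutative rings $R\to A$, we write $B$ for the ordinary ring $A\otimes_RA$ and $I$ for the kernel of $B\to A$. We put $\Omega^1=\Omega^1_{A/R}=I/I^2$, so that $da$ is the class of $a\otimes1-1\otimes a$.
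\end{notation}

\begin{definition}
The extension $A/R$ is \emph{admissible} if it is flat and $B$ is reduced and Noetherian. An element $a\in A$ is a \emph{coordinate} if $da$ generates the $A$-module $\Omega^1$.
\end{definition}

\noindent We need two lemmas. The first contains all of the algebra in the main theorem, and the second shows that it applies to rings of integers.

\begin{lemma}\label{LemExact}
Let $A/R$ be admissible with coordinate $a$, and put $t=a\otimes1-1\otimes a$. There is an element $u\in1+I$ such that, for $J=I[u^{-1}]$, the sequence of $B$-modules
$$0\to J\xrightarrow{t}J\to\Omega^1\to0$$
is exact. Here $J\to\Omega^1$ extends the projection $I\to I/I^2$, on whose target $u$ acts as the identity.
\end{lemma}

\begin{proof}
Since $I=Bt+I^2$, the finitely generated module $N=I/Bt$ satisfies $IN=N$. By Nakayama's lemma, some $u\in1+I$ annihilates $N$. Then $J$ is the ideal generated by $t$ in the reduced ring $B[u^{-1}]$, so
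$$J/tJ=J/J^2=\Omega^1[u^{-1}]=\Omega^1.$$
If $x\in J$ and $tx=0$, then $x^2=0$ because $x$ is a multiple of $t$. Hence $x=0$.
\end{proof}

\noindent Call $A/R$ \emph{arithmetic} if it is an extension of rings of integers in number fields, the $p$-completion of such an extension, or an extension of rings of integers in finite extensions of $\Q_p$. In each case $R$ and $A$ are finite products of Dedekind domains of characteristic zero with finite residue fields, and $A$ is finite and flat over $R$. In the last two cases $A$ is a product of discrete valuation rings, and a \emph{uniformizer} of $A$ means a uniformizer in each factor.

\begin{lemma}\label{LemArith}
An arithmetic extension is admissible. There are elements $a\in A$ lying in $\fP\setminus\fP^2$ for every maximal ideal $\fP$ in the support of $\Omega^1$, and each of them is a coordinate. In particular, in the $p$-complete cases every uniformizer is a coordinate.
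\end{lemma}

\begin{proof}
The ring $B$ is finite and flat over $R$, so it is Noetherian and embeds in $B\otimes\Q$. Finite field extensions in characteristic zero are separable, so $B\otimes\Q$ is a product of fields and $\Omega^1\otimes\Q=0$. Thus $B$ is reduced, and the finitely generated module $\Omega^1$ has finite support. The Chinese remainder theorem provides $a$.

For a maximal ideal $\fP$ with residue field $k$, the conormal sequence is
$$\fP/\fP^2\xrightarrow{d}\Omega^1/\fP\Omega^1\to\Omega^1_{k/R}\to0,$$
and $\Omega^1_{k/R}=0$ because $k$ is finite. So $da$ generates $\Omega^1/\fP\Omega^1$ for every $\fP$, and it generates $\Omega^1$ by Nakayama's lemma.
\end{proof}

\section{Topological Hochschild homology}\label{SecTHH}
\noindent Fix a flat map of commutative rings $R\to A$, an element $a\in A$, and a map of commutative ring spectra $S\to R$. The composite $\mathbb{S}[z]\to\Z[z]\to A$ sending $z$ to $a$ makes $A$ an $S[z]$-algebra. Put
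$$E=A\otimes_SA,\qquad E^\prime=A\otimes_{S[z]}A,$$
so that $\THH^S(A)=A\otimes_EA$ and $\THH^{S[z]}(A)=A\otimes_{E^\prime}A$. Multiplication $E\to A$ factors both through $B$ and through $E^\prime$. We also write $t$ for the element $a\otimes1-1\otimes a$ of $\pi_0E$.

Tensor products of commutative ring spectra are pushouts, so $B\cong E\otimes_{R\otimes_SR}R$. Therefore
$$T:=A\otimes_EB\cong A\otimes_{R\otimes_SR}R\cong\THH^S(R)\otimes_RA.$$
Applying $A\otimes_E-$ to the fiber sequence of $B$-modules $I\to B\to A$ gives a fiber sequence of $T$-modules
\begin{equation}\label{EqnFiber}
A\otimes_EI\to\THH^S(R)\otimes_RA\to\THH^S(A).
\end{equation}
The second map is the one induced by $R\to A$, so $\Ram^S(A/R)\cong A\otimes_EI$.

\begin{lemma}\label{LemCofiber}
For every $E$-module $M$, the unit map $M\to E^\prime\otimes_EM$ is the cofiber of $t:M\to M$.
\end{lemma}

\begin{proof}
Let $P=S[z]\otimes_SS[z]=S[z_1,z_2]$. Multiplication $P\to S[z]$ is the cofiber of the $P$-module map $z_1-z_2:P\to P$, as one sees on the homotopy groups $\pi_\ast P=(\pi_\ast S)[z_1,z_2]$. Now apply $-\otimes_PM$, and use $E^\prime\cong S[z]\otimes_PE$.
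\end{proof}

\noindent The $A$-module $\Omega^1$ is an $E^\prime$-module by restriction. So the projection $I\to\Omega^1$, viewed as a map of $E$-modules, is adjoint to a map of $E^\prime$-modules $E^\prime\otimes_EI\to\Omega^1$. For a commutative $E^\prime$-algebra $C$, base change gives a map of $C$-modules
$$\rho_C:C\otimes_EI\to C\otimes_{E^\prime}\Omega^1.$$
The main theorem uses only $C=A$. A second choice of $C$ appears in Section \ref{SecRam}.

\begin{proposition}\label{PropKey}
Let $A/R$ be admissible with coordinate $a$. Suppose that the two ring maps $A\to\pi_0C$, coming from the two factors of $E^\prime$, are equal. Then $\rho_C$ is an equivalence.
\end{proposition}

\begin{proof}
Take $u$ and $J$ from Lemma \ref{LemExact}. The factorization $I\to J\to\Omega^1$ exhibits $\rho_C$ as the composite
$$C\otimes_EI\to C\otimes_EJ\cong C\otimes_{E^\prime}(E^\prime\otimes_EJ)\to C\otimes_{E^\prime}\Omega^1.$$

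Write $u=\sum x_i\otimes y_i$. The same formula defines a lift $\tilde u\in\pi_0E$, and $J\cong E[\tilde u^{-1}]\otimes_EI$. The image of $\tilde u$ in $\pi_0C$ is $\sum x_iy_i=1$. Hence $C\otimes_EE[\tilde u^{-1}]\cong C$, and the first map is an equivalence.

Since $t$ is injective on $J$, Lemma \ref{LemCofiber} shows that $E^\prime\otimes_EJ$ is discrete, with $\pi_0=J/tJ$. On $\pi_0$, the $E^\prime$-module map $E^\prime\otimes_EJ\to\Omega^1$ is the isomorphism $J/tJ\to\Omega^1$ of Lemma \ref{LemExact}. So it is an equivalence, and the last map is an equivalence too.
\end{proof}

\section{Ramified descent for THH}
\noindent Taking $C=A$ gives Berman's comparison map $\rho=\rho_A$. It is the composite
$$A\otimes_EI\to A\otimes_E\Omega^1\cong\THH^S(A)\otimes_A\Omega^1\to\THH^{S[z]}(A)\otimes_A\Omega^1.$$
The first arrow is $T$-linear because $I\to\Omega^1$ is $B$-linear, and the second is $\THH^S(A)$-linear. Thus $\rho$ is a map of $T$-modules, where $T$ acts on the target through $T\to\THH^S(A)\to\THH^{S[z]}(A)$.

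\begin{theorem}\label{MainThm}
Let $A/R$ be admissible, let $S\to R$ be any map of commutative ring spectra, and send $z$ to a coordinate. Then
$$\rho:\Ram^S(A/R)\to\THH^{S[z]}(A)\otimes_A\Omega^1_{A/R}$$
is an equivalence. Hence there is a fiber sequence of $\THH^S(R)\otimes_RA$-modules
$$\THH^{S[z]}(A)\otimes_A\Omega^1_{A/R}\to\THH^S(R)\otimes_RA\to\THH^S(A).$$
\end{theorem}

\begin{proof}
Both maps $A\to E^\prime\to A$ are the identity, so Proposition \ref{PropKey} applies with $C=A$. Substitute the resulting equivalence into (\ref{EqnFiber}).
\end{proof}

\begin{corollary}\label{CorBerman}
The conclusion of Theorem \ref{MainThm} holds, for every $S\to R$, in the following cases:
\begin{itemize}
\item (Berman's theorem) $A/R$ is a $p$-complete arithmetic extension, and $z$ is sent to any uniformizer;
\item $A/R$ is an extension of rings of integers in number fields, and $z$ is sent to an element which is a uniformizer at each ramified prime of $A$.
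\end{itemize}
\end{corollary}

\begin{proof}
By Lemma \ref{LemArith}, the extension is admissible and the chosen element is a coordinate.
\end{proof}

\noindent No completion of THH is involved here. Since $p$-completion is exact, the sequences also remain fiber sequences after completing.

\begin{warning}
Reducedness cannot be omitted from Theorem \ref{MainThm}. Take $S=R=\mathbb{F}_2$ and $A=\mathbb{F}_2[a]/(a^2)$. Then $\Omega^1$ is free on $da$ and $\THH^{S[z]}_\ast(A)$ is a divided power algebra on a class of degree $2$, so the target of $\rho$ has no odd homotopy. However, $\pi_1\Ram^S(A/R)\cong\mathrm{HH}_2(A/\mathbb{F}_2)\cong A$.
\end{warning}

\noindent For $S=\mathbb{S}$ the first two terms can be named. This step, which is separate from the proof above, uses two known calculations:
\begin{itemize}
\item If $V$ is a complete discrete valuation ring with perfect residue field of characteristic $p$, and $z$ is sent to a uniformizer, then $\pi_\ast(\THH^{\mathbb{S}[z]}(V)^\wedge_p)\cong V[x]$ with $|x|=2$ \cite[Theorem 3.1]{KN}.
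\item $\THH(\Z)\cong\Z[\Omega S^3\langle3\rangle]$ as spectra \cite[Theorem 1.4]{BCS}. The equivalence can be chosen $\Z$-linear, since $\Z$-modules are classified by their homotopy groups.
\end{itemize}

\begin{corollary}\label{CorLoop}
For an arithmetic extension $A/R$, there are equivalences of $A$-modules
$$\Ram^{\mathbb{S}}(A/R)\cong\bigoplus_{n\geq0}\Sigma^{2n}\Omega^1_{A/R}\cong A[\Omega S^3]\otimes_A\Omega^1_{A/R}.$$
If $A$ is the ring of integers of a number field, then $\THH(A)$ is the cofiber of an $A$-module map $A[\Omega S^3]\otimes_A\Omega^1_{A/\Z}\to A[\Omega S^3\langle3\rangle]$.
\end{corollary}

\begin{proof}
Choose $a$ as in Lemma \ref{LemArith}, and write $\Omega^1$ as the finite sum of its nonzero localizations $\Omega^1_\fP$. Fix such a $\fP$, with residue characteristic $p$, and let $V$ be the completion of $A_\fP$. Since THH commutes with localization, the map
$$\THH^{\mathbb{S}[z]}(A)\otimes_AA_\fP\cong\THH^{\mathbb{S}[z]}(A_\fP)\to\THH^{\mathbb{S}[z]}(V)^\wedge_p\cong\bigoplus_{n\geq0}\Sigma^{2n}V$$
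is a $p$-adic equivalence. A power of $p$ annihilates $\Omega^1_\fP$, so this map becomes an equivalence after applying $-\otimes_{A_\fP}\Omega^1_\fP$. Summing over $\fP$ and applying Theorem \ref{MainThm} gives the first equivalence. The second holds because $H_\ast(\Omega S^3;\Z)$ is $\Z$ in each even degree and zero otherwise. For the last assertion, take $R=\Z$.
\end{proof}

\section{Ramification for rings of integers}\label{SecRam}
\noindent For a commutative $A$-algebra $k$, let $I^k$ be the fiber of $k\otimes_Rk\to k\otimes_Ak$. Following \cite[Definition 1.2]{Berman}, we call $A/R$:
\begin{itemize}
\item \emph{unramified} at $k$ when $k\otimes_{k\otimes_Rk}I^k$ vanishes;
\item \emph{totally ramified} at $k$ when the $k\otimes_Rk$-module $I^k$ is restricted from a $k$-module along multiplication.
\end{itemize}

\begin{theorem}\label{ThmEquiv}
Let $A/R$ be the rings of integers in an extension $L/K$ of number fields. Let $\fP$ be a maximal ideal of $A$, with residue field $k$, and with ramification index $e$ and residue degree $f$ over $R$. Then:
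\begin{itemize}
\item $A/R$ is unramified at $L$, and it is unramified at $k$ if and only if $e=1$;
\item $A/R$ is totally ramified at $k$ if and only if $f=1$, in which case $I^k\cong k\otimes_A\Omega^1$ as $k\otimes_Rk$-modules.
\end{itemize}
\end{theorem}

\begin{proof}
Let $F$ be $k$ or $L$. Since $F\otimes_AF\cong(F\otimes_RF)\otimes_BA$, we have $I^F\cong(F\otimes_RF)\otimes_BI$. So $A/R$ is unramified at $F$ exactly when $F\otimes_BI\cong0$. By Nakayama's lemma at the prime $\ker(B\to F)$, this is equivalent to the vanishing of
$$\pi_0(F\otimes_BI)=\pi_0(F\otimes_A\Omega^1).$$
That group is zero for $F=L$. For $F=k$ it is zero exactly when $e=1$, because $\Omega^1$ is supported at the ramified primes \cite[III, \S5 and \S7]{Serre}.

Now put $C=k\otimes_Rk$, so that $\pi_0C$ is a product of $f$ copies of $k$. Let $N$ be the kernel of multiplication $\pi_0C\to k$. It is the image of $\pi_0I^k\to\pi_0C$. If $A/R$ is totally ramified at $k$, then $N$ annihilates $\pi_0I^k$, so $N^2=0$. This forces $f=1$.

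Conversely, suppose that $f=1$. Replacing $A$ by $A_\fP$ changes neither $I^k$ nor $k\otimes_A\Omega^1$. The extension stays admissible, and a uniformizer is a coordinate by the proof of Lemma \ref{LemArith}. Send $z$ to this uniformizer and take $S=R$, so that $E=B$. Base change along $R[z]\to R$, $z\mapsto0$, turns $A$ into $k$, and turns $E^\prime\to A$ into the multiplication $C\to k$. Thus $C$ is an $E^\prime$-algebra with $C\otimes_{E^\prime}A\cong k$, and $B\to E^\prime\to C$ is the tensor square of $A\to k$. Since $\pi_0C=k$, Proposition \ref{PropKey} gives equivalences of $C$-modules
$$I^k\cong C\otimes_BI\cong C\otimes_{E^\prime}\Omega^1\cong k\otimes_A\Omega^1,$$
where $C$ acts on the last term through $k$.
\end{proof}

\begin{warning}
These conditions concern $\fP$, not the prime of $R$ below it, and \cite[Theorem 6.1]{Berman} must be read in this local sense. For example, $\Z[i]/\Z$ has $e=f=1$ at $(2+i)$. It is therefore totally ramified at $\Z[i]/(2+i)$, although $5$ splits.
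\end{warning}

\end{document}
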